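\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title{\Large\bfseries\sffamily Flat solutions of
$-\Delta u+u^{\alpha}=\lambda u^{\beta}$ are unstable in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $N\ge1$ and $0<\alpha<\beta\le1$ we prove that every flat or compactly
supported solution of the Dirichlet problem for
$-\Delta u+|u|^{\alpha-1}u=\lambda|u|^{\beta-1}u$ is linearly and nonlinearly
unstable, and is not a ground state if $\beta<1$. This extends the instability
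theorem of D\'{\i}az, Hern\'andez and Il'yasov to all exponents, and disproves
their assertion that such solutions may be stable for $N\ge3$. For $\beta<1$ we
show that all ground states are isolated and exponentially stable when $\lambda$
lies outside a closed null set, and we find the exact bifurcation diagram in a ball.
\end{abstract}

\section{Introduction and main results}

Throughout the paper $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class
$C^1$, the parameters satisfy $\lambda>0$ and $0<\alpha<\beta\le1$, and
\[
f(s)=f_\lambda(s):=\lambda|s|^{\beta-1}s-|s|^{\alpha-1}s,\qquad F(s):=\int_0^sf .
\]
We are concerned with the parabolic problem
\begin{equation}\label{PP}
\left\{\begin{array}{ll}
v_t-\Delta v=f(v)&\text{in }(0,+\infty)\times\Omega,\\
v=0&\text{on }(0,+\infty)\times\partial\Omega,\\
v(0)=v_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
and with the stability of its equilibria, the weak solutions $u\in H_0^1(\Omega)$ of
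\begin{equation}\label{SP}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\|u\|_1=\|\nabla u\|$, and
$S(t)v_0$ for the solution of \eqref{PP}, which is unique (Section~\ref{s:par}).
A \emph{ground state} is a nonzero solution of \eqref{SP} whose energy
\[
E(u)=E_\lambda(u):=\frac12\|u\|_1^2-\int_\Omega F(u)\,dx
\]
is least among all nonzero solutions.

Because of the strong absorption, Hopf's lemma can fail. A nonzero solution
$u\in C^1(\overline\Omega)$ is called \emph{flat} if $\partial u/\partial\nu=0$ on
$\partial\Omega$. This includes the compactly supported solutions, and we impose no
sign condition. The nonnegative flat solutions are known from the existence, symmetry
and uniqueness results of \cite{KK,KKL,CEF,SZ,PS,ST}; we recover their description in
Corollary~\ref{c:class}. There is one radially nonincreasing compactly supported
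solution $U_\lambda\not\equiv0$ of the equation in $\R^N$. It is positive exactly in a
ball of radius
\[
R_\lambda=R_*\lambda^{-\kappa},\qquad \kappa:=\frac{1-\alpha}{2(\beta-\alpha)},
\]
and the nonnegative flat solutions of \eqref{SP} are the sums
\begin{equation}\label{sum}
u=\sum_{j=1}^kU_\lambda(\cdot-x_j),\qquad
B^j:=B_{R_\lambda}(x_j)\subset\Omega\ \text{ pairwise disjoint}.
\end{equation}
They exist if and only if $\lambda\ge\lambda_f$, where $\lambda_f$ is the value at
which $R_\lambda$ equals the inradius of $\Omega$. For sign-changing radial flat
solutions with $\beta=1$ see \cite{ZZ}.

A solution $u$ is \emph{$H_0^1$-stable} if $\sup_{t\ge0}\|S(t)v_0-u\|_1\to0$ as
$\|v_0-u\|_1\to0$. It is \emph{exponentially stable} if, in addition, there are
$C,\mu,\delta>0$ such that
\[
\|S(t)v_0-u\|_1\le Ce^{-\mu t}\|v_0-u\|\qquad\text{for }t\ge1,\ \|v_0-u\|<\delta .
\]
It is \emph{$H_0^1$-unstable} if there are $\varepsilon>0$ and $v_n\to u$ in
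$H_0^1(\Omega)$ such that, for each $n$, $\|S(t)v_n-u\|_1>\varepsilon$ for all large
$t$. With the conventions $f'(0)=-\infty$ and $0\cdot\infty=0$ we put
\[
Q_u(\psi):=\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big)dx\in(-\infty,+\infty],
\qquad
\mu_1(u):=\inf\{Q_u(\psi):\psi\in H_0^1(\Omega),\ \|\psi\|=1\}.
\]

The stability of flat solutions was studied by D\'{\i}az, Hern\'andez and Il'yasov
\cite{DHI}, following Il'yasov and Egorov \cite{IE}. By Pohozaev's identity, if $u$ is
flat then $Q_u(u)$ has the sign of $-D$, where
\[
D:=2(1+\alpha)(1+\beta)-N(1-\alpha)(1-\beta).
\]
Parts (I) and (II) of their main result \cite[Theorem 3]{DHI} give $\mu_1(u)<0$ for
flat ground states when $D>0$, which always holds for $N=1,2$. Part (III) asserts that
if $D<0$ and $\Omega$ is strictly star-shaped, then a flat ground state exists for
some $\lambda$, and is $H_0^1$-stable under the hypothesis
\begin{description}
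\item[(U)] no other nonnegative solution lies in some $H_0^1$-neighbourhood of $u$.
\end{description}
This assertion is developed in \cite{DHI2}, where the flat solution is placed at the
turning point of the bifurcation diagram, and the occurrence of stable compactly
supported solutions for $N\ge3$ is recalled in \cite[Section 6]{DHI3}. Nonlinear
instability is obtained in \cite{DHI} only for ground states with $\beta=1$, under (U).

Our main result shows that instability holds regardless of the sign of $D$.

\begin{theo}\label{T1}
Let $N\ge1$, $0<\alpha<\beta\le1$, and let $u$ be any flat solution of \eqref{SP}. Then
\begin{description}
\item[(I)] $\mu_1(u)<0$;
\item[(II)] $u$ is $H_0^1$-unstable, and the data $v_n$ can be chosen with $v_n\ge u$,
or with $v_n\le u$;
\item[(III)] if $\beta<1$, then $u$ is not a ground state.
\end{description}
\end{theo}

Consequently \cite[Theorem 3(III)]{DHI} is false, and so are the assertions of
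\cite[Theorems 1.2 and 1.3]{DHI2} that flat ground states exist. The inequality
$Q_u(u)>0$ controls the energy in one direction only. The conflict can also be seen,
independently of our proofs, from Derrick's scaling \cite{De}. If $N\ge3$, $\Omega$ is
star-shaped about the origin and $u$ is flat, Pohozaev's identity gives
\[
E\big(u(\cdot/b)\big)=\Big(\frac{b^{N-2}}2-\frac{N-2}{2N}\,b^N\Big)\|u\|_1^2<E(u),
\qquad0<b<1 .
\]
So $u$ is not a local minimizer, whereas the stability proof in
\cite[Section 6]{DHI} rests on its being one.

A nonnegative flat solution is in fact a sharp threshold for extinction.

\begin{theo}\label{T2}
Let $0<\alpha<\beta\le1$, let $u$ be as in \eqref{sum}, and let $v_0\in L^2(\Omega)$.
\begin{description}
\item[(1)] If $|v_0|\le u$, and $|v_0|\not\equiv u$ on each $B^j$, then $S(t)v_0=0$
for all large $t$.
\item[(2)] Let $v_0\ge u$, and $v_0\not\equiv u$ on some $B^j$. If $\beta=1$, then
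$\|S(t)v_0\|\to\infty$. If $\beta<1$, the trajectory is precompact in $L^2(\Omega)$ and
its limit points as $t\to\infty$ are solutions $w\ge u$ which are not flat.
\end{description}
\end{theo}

We turn to the solutions which are stable. For $\beta<1$, the stability of ground
states is obtained in \cite[Theorem 1]{DHI} under the hypothesis (U), which is not
verified there. We prove that it holds for almost every $\lambda$, in every domain.

\begin{theo}\label{T3}
Let $N\ge1$ and $0<\alpha<\beta<1$.
\begin{description}
\item[(1)] There is $\Lambda\in(0,\lambda_f)$ such that \eqref{SP} has a nonnegative
ground state for $\lambda\ge\Lambda$, and no nonzero solution for $\lambda<\Lambda$.
\item[(2)] The set $\Sigma$ of those $\lambda$ for which some nonnegative solution has
$\mu_1=0$ is closed and has Lebesgue measure zero.
\item[(3)] If $\lambda\in[\Lambda,\infty)\setminus\Sigma$, there are finitely many
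ground states. Each of them satisfies {\rm(U)} and is exponentially stable.
\end{description}
\end{theo}

In a ball the description is complete.

\begin{theo}\label{T4}
Let $N\ge1$, $0<\alpha<\beta<1$, and let $\Omega$ be a ball.
\begin{description}
\item[(1)] Problem \eqref{SP} has exactly two positive solutions
$\overline u_\lambda,\underline u_\lambda$ if $\Lambda<\lambda\le\lambda_f$, and exactly
one, $\overline u_\lambda$, if $\lambda=\Lambda$ or $\lambda>\lambda_f$. The only other
nonzero nonnegative solutions are the sums \eqref{sum} with $\lambda>\lambda_f$.
\item[(2)] The ground states are $\pm\overline u_\lambda$, and
$\partial\overline u_\lambda/\partial\nu<0$ on $\partial\Omega$. One has
$\Sigma=\{\Lambda\}$, and $\overline u_\lambda$ is exponentially stable for every
$\lambda>\Lambda$.
\item[(3)] The solution $\underline u_\lambda$ is $H_0^1$-unstable. It is flat if and
only if $\lambda=\lambda_f$.
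\end{description}
\end{theo}

Thus the flat solution $\underline u_{\lambda_f}$ satisfies (U), and lies on the
unstable branch strictly beyond the turning point. Finally, in Theorem~\ref{T1} it is
not enough for $u$ to be flat on all but a small proportion of the boundary, even in a
convex domain.

\begin{theo}\label{T5}
Let $N\ge2$, $0<\alpha<\beta<1$ and $0<\varepsilon<1$. For every large $\ell$ there is
$\lambda$ such that, in the ellipsoid $\Omega_\ell=\{(x',x_N):|x'|^2+x_N^2/\ell^2<1\}$,
ground states exist, are exponentially stable, and vanish for $|x_N|\ge\varepsilon\ell$.
\end{theo}

Several of our tools are classical for smooth nonlinearities. Testing the second
variation with derivatives of $u$, or with $|\nabla u|$, goes back to
\cite{CH,Ma,StZ}; see also \cite{CC}. For the use of monotone trajectories see
\cite{Ma}, and for generic nondegeneracy through Sard's theorem see \cite{SaT}.
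Section~\ref{s:ball} adapts the oscillation argument of Kwong and Zhang \cite{Kw,KZ},
and the computation of the turning direction of Korman, Li, Ouyang and Shi
\cite{KLO,OS}. The bifurcation diagram for $N=1$ was studied in \cite{DHM}.

The difficulty here is that $E$ is not of class $C^2$ and that $f'(u)$ is singular on a
free boundary about which nothing is assumed. The linearization theories of
\cite{HMV,DH} concern positive solutions, and potentials controlled by a power of the
distance to $\partial\Omega$. We replace them by Proposition~\ref{p:lin}, which applies
to every solution of \eqref{SP}.

\section{Parabolic problem. Comparison and monotone trajectories}\label{s:par}

Although $f$ is not Lipschitz, its derivative is bounded above:
$L=L(\lambda):=\sup f_\lambda'=L(1)\lambda^{2\kappa}\in(0,\infty)$. Put
\[
q(s,h):=\frac{f(s+h)-f(s)}h,\qquad q(s,0):=f'(s),\qquad
\tilde q(s,h):=2\int_0^1\theta\,q(s,\theta h)\,d\theta .
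\]
The function $q$ is continuous in $(\lambda,s,h)$ with values in $[-\infty,\infty)$, and
$\tilde q(s,h)\to f'(s)$ as $h\to0$. The difference quotients of $|s|^{\alpha-1}s$ based
at $s=1$ are bounded. By homogeneity it follows that
\begin{equation}\label{q}
-C|s|^{\alpha-1}\le q(s,h),\ \tilde q(s,h)\le L\qquad\text{for all }s,h .
\end{equation}
If $u$ solves \eqref{SP} and $z\in H_0^1(\Omega)$, then
\begin{equation}\label{taylor}
E(u+z)-E(u)=\frac12\int_\Omega\big(|\nabla z|^2-\tilde q(u,z)z^2\big)dx
\ge\frac12\|z\|_1^2-\frac L2\|z\|^2 .
\end{equation}

The functional $E+\frac L2\|\cdot\|^2$, set equal to $+\infty$ outside $H_0^1(\Omega)$,
is convex and lower semicontinuous on $L^2(\Omega)$. By the theory of Lipschitz
perturbations of subdifferentials \cite[Chapter III]{Br}, for each $v_0\in L^2(\Omega)$
problem \eqref{PP} has a unique solution
$v\in C([0,\infty);L^2)\cap H^1_{loc}((0,\infty);L^2)$ with $v(t)\in H_0^1(\Omega)$ for
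$t>0$, and
\begin{equation}\label{energy}
\int_s^t\|v_t\|^2+E(v(t))\le E(v(s)),\qquad 0\le s<t .
\end{equation}
Testing the difference of two equations with the positive part of the difference of
the solutions gives
\begin{equation}\label{comp}
\|(S(t)v_0-S(t)w_0)^+\|\le e^{Lt}\|(v_0-w_0)^+\| .
\end{equation}
The same computation compares weak sub- and supersolutions. In particular
$|S(t)v_0|\le e^{Lt}e^{t\Delta}|v_0|$, so that $\|S(1)v_0\|_{L^\infty}\le C\|v_0\|$.

\begin{prop}\label{p:par}
\begin{description}
\item[(1)] A trajectory which is bounded in $L^2(\Omega)$ is precompact there, and its
limit points $w$ as $t\to\infty$ solve \eqref{SP}, with $E(w)\le E(v_0)$. If $\beta<1$,
every trajectory is bounded.
\item[(2)] If $v_0\in H_0^1(\Omega)$ is a subsolution (supersolution) of \eqref{SP},
then $S(t)v_0$ is nondecreasing (nonincreasing) in $t$. Either it converges in
$L^2(\Omega)$ to a solution, or $\|S(t)v_0\|\to\infty$.
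\item[(3)] If $u$ solves \eqref{SP}, then $\|S(1)v_0-u\|_1\le C\|v_0-u\|$.
\end{description}
\end{prop}

\begin{proof}
(1) By \eqref{energy} and \eqref{taylor} with $u=0$, the trajectory is bounded in
$H_0^1(\Omega)$ for $t\ge1$, and $\int_1^\infty\|v_t\|^2<\infty$. If $t_n\to\infty$ and
$v(t_n)\to w$, it follows that $S(s)w=\lim v(t_n+s)=w$ for all $s$. The energy bound is
lower semicontinuity. For $\beta<1$, $E$ is coercive.

(2) For a subsolution, comparison gives $S(s)v_0\ge v_0$ and then
$S(t+s)v_0\ge S(t)v_0$. Thus $\|S(t)v_0-v_0\|$ is monotone, and (1) applies if it is
bounded. Supersolutions are treated in the same way.

(3) Let $z=v-u$. By convexity,
$E(v)-E(u)\le-\frac12\frac d{dt}\|z\|^2+\frac L2\|z\|^2$. Integrating over $(0,1)$ and
using \eqref{energy} and \eqref{comp}, we get $E(v(1))-E(u)\le C\|z(0)\|^2$. Now apply
\eqref{taylor}.
\end{proof}

We shall use three standard facts about \eqref{SP}. First, if $u$ is a solution, then by
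Kato's inequality the zero extensions of $u^+$ and $u^-$ are subsolutions in $\R^N$.
Hence $-\Delta|u|\le L|u|$ in $\R^N$ and
\begin{equation}\label{loc}
|u(x)|\le C(N,L)\,\|u\|_{L^2(B_1(x))} .
\end{equation}
In particular $u\in L^\infty(\Omega)\cap C^2(\Omega)$.

Second, there is $\eta_0>0$, locally uniform in $\lambda$, such that for continuous
weak subsolutions $u$
\begin{equation}\label{dead}
0\le u\le\eta_0\ \text{ in }B_1(x_0)\quad\Longrightarrow\quad u(x_0)=0 .
\end{equation}
Indeed, for small $\eta_0$ one has $f(s)\le-\frac12s^\alpha$ on $[0,\eta_0]$, and
$\eta_0|x-x_0|^{2/(1-\alpha)}$ is a supersolution of $-\Delta u+\frac12u^\alpha=0$
(see \cite{Di}).

Third, by the inequalities of H\"older and Sobolev there is $\delta_0>0$ such that
\begin{equation}\label{small}
L\int_Az^2\,dx<\|z\|_1^2\qquad\text{if }0\ne z\in H_0^1(\Omega)\text{ and }|A|<\delta_0 .
\end{equation}

\section{Linearization at an arbitrary solution}

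In this section we show that the sign of $\mu_1(u)$, when it is not zero, decides the
stability of $u$. The form $Q_u$ is finite exactly on the space
\[
\cD_u:=\Big\{\psi\in H_0^1(\Omega):\ \|\psi\|_1^2+\int_\Omega|u|^{\alpha-1}\psi^2dx<\infty\Big\},
\]
and is continuous for its natural norm. Elements of $\cD_u$ vanish a.e.\ on $\{u=0\}$.

\begin{lemma}\label{l:fatou}
Let $q_n\le M$ be measurable functions with $q_n\to q_\infty\in[-\infty,M]$ a.e. Let
$\zeta_n\in H_0^1(\Omega)$ satisfy $\|\zeta_n\|\le1$ and
$I_n:=\int(|\nabla\zeta_n|^2-q_n\zeta_n^2)\le C$. Then a subsequence converges to some
$\zeta$ weakly in $H_0^1$, strongly in $L^2$ and a.e., and along it
$\int(|\nabla\zeta|^2-q_\infty\zeta^2)\le\liminf I_n$.
\end{lemma}

\begin{proof}
We have $\|\zeta_n\|_1^2\le C+|M|$. Use Rellich's theorem and apply Fatou's lemma to
$(M-q_n)\zeta_n^2$.
\end{proof}

If $u\ne0$, then $u\in\cD_u$. So $\mu_1(u)$ is finite, and by the lemma it is attained
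at a nonnegative function.

\begin{prop}\label{p:lin}
Let $u$ be a nonzero solution of \eqref{SP}.
\begin{description}
\item[(1)] If $\mu_1(u)>0$, then $u$ is exponentially stable and is isolated in
$L^2(\Omega)$ among the solutions.
\item[(2)] If $\mu_1(u)<0$, then $u$ is $H_0^1$-unstable, both with data $v_n\ge u$ and
with data $v_n\le u$. If moreover $\beta<1$, then $u$ is not a ground state.
\end{description}
\end{prop}

\begin{proof}
(1) Fix $0<\mu<\mu_1(u)$. There is $\delta>0$ such that
\[
\int_\Omega\big(|\nabla z|^2-q(u,z)z^2\big)dx\ge\mu\|z\|^2
\qquad\text{for }z\in H_0^1(\Omega),\ \|z\|\le\delta .
\]
Otherwise the inequality fails for some $z_n\to0$ in $L^2$ and a.e., and
Lemma~\ref{l:fatou} applied to $z_n/\|z_n\|$ gives $\mu_1(u)\le\mu$. Hence
$z=S(t)v_0-u$ satisfies $\|z(t)\|\le e^{-\mu t}\|z(0)\|$ whenever $\|z(0)\|<\delta$. In
particular $u$ is isolated. Proposition~\ref{p:par}(3) gives the decay in $H_0^1$.
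Stability follows from \eqref{taylor} and \eqref{energy}, which give
$\|z(t)\|_1^2\le2(E(v_0)-E(u))+L\|z(0)\|^2$.

(2) \emph{Step 1: subsolutions close to $u$.} Take $\psi\ge0$ with $\|\psi\|=1$ and
$Q_u(\psi)<0$. The functional
\[
J(z):=E(u+z^+)-E(u)+\tfrac12\|z^-\|_1^2
=\tfrac12\|z\|_1^2-\int_\Omega\big(F(u+z^+)-F(u)-f(u)z^+\big)dx
\]
is of class $C^1$ on $H_0^1(\Omega)$. By \eqref{taylor} it has a minimizer $z_n$ on the
set $\{\|z\|\le1/n\}$, and clearly $z_n\ge0$. The multiplier rule gives $\sigma_n\ge0$
such that
\[
-\Delta(u+z_n)-f(u+z_n)=-\sigma_nz_n\le0 .
\]
So $v_n:=u+z_n$ is a subsolution. By \eqref{q}, \eqref{taylor} and dominated convergence,
\[
2n^2J(z_n)\le2n^2J(\psi/n)\longrightarrow Q_u(\psi)<0 .
\]
Thus $E(v_n)<E(u)$ for large $n$. By Lemma~\ref{l:fatou}, along a subsequence
$nz_n\to\phi\ge0$ weakly in $H_0^1$ and a.e., with $Q_u(\phi)<0$. In particular
$v_n\to u$ in $H_0^1(\Omega)$.

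\emph{Step 2: there is $\varepsilon>0$ such that, for large $n$, every solution
$w\ge v_n$ satisfies $\|w-u\|>\varepsilon$.} If not, along a further subsequence there
are solutions $u+y_n$ with $y_n\ge z_n$ and $y_n\to0$ a.e. Test
$-\Delta y_n=q(u,y_n)y_n$ with $\varphi^2/(y_n+\eta)$, where
$\varphi\in C_c^\infty(\Omega)$ and $\eta>0$. This gives Picone's inequality
\[
\int_\Omega|\nabla\varphi|^2dx\ge\int_\Omega\frac{q(u,y_n)y_n}{y_n+\eta}\,\varphi^2dx .
\]
The coefficient on the right is bounded, so by density we may take $\varphi=\phi$. Since
$\phi\in\cD_u$, \eqref{q} allows us to let $\eta\to0$:
\[
\int_\Omega|\nabla\phi|^2dx\ge\int_{\{y_n>0\}}q(u,y_n)\phi^2dx .
\]
At almost every point where $\phi>0$ we have $y_n\ge z_n>0$ for large $n$. Letting
$n\to\infty$, again by dominated convergence, we find $Q_u(\phi)\ge0$, a contradiction.

\emph{Step 3.} By Proposition~\ref{p:par}(2), either $\|S(t)v_n\|\to\infty$, or
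$S(t)v_n$ converges to a solution $w_n\ge v_n$. In both cases
$\|S(t)v_n-u\|>\varepsilon$ for large $t$, and Poincar\'e's inequality gives the
instability. Data below $u$ are obtained by applying this to $-u$. If $\beta<1$, replace
$u$ by $-u$ if necessary, so that $u^+\ne0$. Then $w_n$ exists, $w_n\ne0$, and
$E(w_n)\le E(v_n)<E(u)$.
\end{proof}

For nonnegative solutions the free boundary can be cut out.

\begin{lemma}\label{l:dens}
Let $u\ge0$ be a nonzero solution. Then $C_c^\infty(\{u>0\})$ is dense in $\cD_u$. The
set $\{u>0\}$ has finitely many components $\omega$, each $u_\omega:=u\mathbf 1_\omega$
solves \eqref{SP}, and $\mu_1(u)=\min_\omega\mu_1(u_\omega)$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in\cD_u$. If $\psi_n\in C_c^\infty(\Omega)$ tend to $\psi$ in $H_0^1$,
then $\min(\psi,\psi_n^+)\to\psi$ in $\cD_u$. So we may assume that $\psi$ is bounded
and has compact support in $\Omega$. Testing \eqref{SP} with $\psi^2/(u+\eta)$, using
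Young's inequality and letting $\eta\to0$, we obtain
\[
\int_{\{u>0\}}\psi^2\frac{|\nabla u|^2}{u^2}\,dx
\le4\|\psi\|_1^2+2\int_\Omega u^{\alpha-1}\psi^2dx<\infty .
\]
Hence $\chi(u/\eta)\psi\to\psi$ in $\cD_u$ as $\eta\to0$, where $\chi$ is smooth,
$\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. These functions have compact support
in $\{u>0\}$ and can be mollified.

At a zero of $u$ in $\Omega$ we have $\nabla u=0$, $D^2u\ge0$ and $\Delta u=0$, so
$D^2u=0$. Therefore $u_\omega\in C^2(\Omega)$ solves the equation. It lies in
$H_0^1(\Omega)$ because $0\le u_\omega\le u$ and $|\nabla u_\omega|\le|\nabla u|$. Since
$\|u_\omega\|_1^2\le L\|u_\omega\|^2$, \eqref{small} gives $|\omega|\ge\delta_0$. The
formula for $\mu_1$ follows from the density.
\end{proof}

\section{Instability of flat solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition~\ref{p:lin}(2) it suffices to prove (I). Since $u$ and $\nabla u$ vanish
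on $\partial\Omega$, the zero extension of $u$ is a $C^1$ weak solution in $\R^N$. As
$f(u)$ is H\"older continuous, $u\in C_c^2(\R^N)$. We may assume $\max u>0$.

For $\gamma\in\{\alpha,\beta\}$, test the equation with
$((|u|+\eta)^\gamma-\eta^\gamma)\operatorname{sign}u$ and let $\eta\downarrow0$. By
monotone convergence,
\[
\gamma\int|u|^{\gamma-1}|\nabla u|^2dx=\int f(u)|u|^{\gamma-1}u\,dx<\infty .
\]
Thus the Lipschitz function $\psi:=|\nabla u|$, which vanishes outside $\Omega$, belongs
to $\cD_u$. Combining the two identities, we get
\[
\int f'(u)\psi^2dx=\int f(u)^2dx=\int(\Delta u)^2dx=\int|D^2u|^2dx ,
\]
where $|D^2u|^2$ is the sum of the squares of the eigenvalues of $D^2u$. Hence
\begin{equation}\label{SZ}
Q_u(\psi)=-\int\big(|D^2u|^2-|\nabla\psi|^2\big)dx .
\end{equation}
Almost everywhere, $|\nabla\psi|^2$ is at most the largest of these squares. So the
integrand is nonnegative, and it is positive a.e.\ where $D^2u$ has rank at least two.

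Let $N\ge2$. For small $\eta>0$ the maximum of $u+\eta|x|^2$ over $\overline\Omega$ is
attained at an interior point. Near that point $D^2u$ is negative definite, and so
$Q_u(\psi)<0$.

Let $N=1$ and suppose $\mu_1(u)\ge0$. By \eqref{SZ}, $\psi$ minimizes $Q_u$, so it is a
classical solution of $\psi''+f'(u)\psi=0$ on each component of $\{u>0\}$. At a maximum
point of $u$ the nonnegative function $\psi$ vanishes, hence so does $\psi'$. Then
$u'\equiv0$ on that component, which is absurd.
\end{proof}

\section{Existence of ground states in case $\beta<1$}

Let $\beta<1$, and let $\Lambda$ be the infimum of the $\lambda$ for which \eqref{SP}
has a nonzero solution.

\begin{lemma}\label{l:gs}
\begin{description}
\item[(1)] If $\lambda_n\to\lambda>0$ and $u_n$ are nonzero solutions for $\lambda_n$,
then a subsequence converges in $H_0^1(\Omega)$ and locally uniformly to a nonzero
solution for $\lambda$.
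\item[(2)] $0<\Lambda<\infty$, and for $\lambda\ge\Lambda$ the set of ground states is
nonempty and compact in $H_0^1(\Omega)$.
\item[(3)] If $u$ is a ground state, so is $|u|$, and $\mu_1(u)=\mu_1(|u|)\ge0$.
\end{description}
\end{lemma}

\begin{proof}
(1) From $\|u_n\|_1^2\le\lambda_n\int|u_n|^{1+\beta}$ and \eqref{loc}, the sequence is
bounded in $H_0^1\cap L^\infty$. The equation and interior estimates give the
convergence. Suppose the limit is $0$. Then Lemma~\ref{l:fatou} applies with
$\zeta_n=u_n/\|u_n\|$, $q_n=q(0,u_n)\to-\infty$ and $I_n=0$. It gives $\zeta=0$, although
$\|\zeta\|=1$.

(2) A nonzero solution satisfies $\|u\|_1^2\le L(1)\lambda^{2\kappa}\|u\|^2$, so
$\Lambda>0$. For large $\lambda$ the minimum of $E$ is negative, so $\Lambda<\infty$. By
Proposition~\ref{p:par},
\begin{equation}\label{above}
\text{above each subsolution $z\in H_0^1(\Omega)$ there is a solution $w$ with }
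E(w)\le E(z).
\end{equation}
If $u$ is a solution for $\lambda$, then $u^\pm$ are subsolutions for every
$\lambda'\ge\lambda$. So nonzero solutions exist for all $\lambda>\Lambda$. The
remaining claims follow from (1).

(3) Let $e=E(u)$. If $e\le0$, then $e=\min_{H_0^1}E$, because this minimum is attained
at a solution. So $|u|$ is also a minimizer, hence a ground state. If $e>0$, then $u$
has one sign, since otherwise \eqref{above} would give $e=E(u^+)+E(u^-)\ge2e$. Finally,
$f'$ is even, and $\mu_1(u)\ge0$ by Proposition~\ref{p:lin}(2).
\end{proof}

\section{Nonnegative solutions in a ball}\label{s:ball}

Here we prove Theorem~\ref{T4}. The map
$u\mapsto\lambda^{-1/(\beta-\alpha)}u(\lambda^\kappa\,\cdot)$ takes the solutions for the
parameter $1$ in a ball of radius $\lambda^\kappa\rho$ onto the solutions for the
parameter $\lambda$ in a ball of radius $\rho$. So we take $\lambda=1$ and vary the
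radius. Unless stated otherwise, $\beta\le1$.

For $a>1$ let $u=u_a(r)$ solve
\[
u''+\frac{N-1}ru'+f(u)=0,\qquad u(0)=a,\quad u'(0)=0,
\]
and let $(0,R(a))$ be the largest interval on which $u>0>u'$. Then $R=R(a)$ is finite.
Otherwise, since $\frac12u'^2+F(u)$ is nonincreasing, $u'\to0$ and $u$ tends to a zero of
$f$. The limit $0$ is excluded by \eqref{dead}. The limit $1$ is excluded by Sturm's
theorem applied to $r^{(N-1)/2}(u-1)$, because $f'(1)>0$. So $(1,\infty)$ is the disjoint
union of
\[
\cA_+=\{a:u(R)>0=u'(R)\},\quad \cA_0=\{a:u(R)=0=u'(R)\},\quad
\cA_-=\{a:u(R)=0>u'(R)\}.
\]
If $a\in\cA_+$, then $u''(R)>0$ because $u$ is not constant. Thus $u'$ changes sign while
$u>0$, and $\cA_+$ is open. It contains all $a$ close to $1$, for which $F(a)<0$.

If $a\in\cA_-$, we take $s=u$ as independent variable near $r=R$. With $p=u'$,
\begin{equation}\label{hodo}
\frac{dr}{ds}=\frac1p,\qquad\frac{dp}{ds}=-\frac{N-1}r-\frac{f(s)}p .
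\end{equation}
This system is smooth in $(r,p)$ and continuous in $s$ up to $s=0$. Hence $\cA_-$ is open
and $R(a)$ is smooth on it. Let a dot denote $\partial/\partial a$ at fixed $s$, and put
\[
w:=\frac{\partial u_a}{\partial a},\qquad
\cL:=\frac{d^2}{dr^2}+\frac{N-1}r\frac d{dr}+f'(u),
\]
so that $\cL w=0$, $w(0)=1$, $w'(0)=0$. Differentiating $u_a(r)=s$ and $u_a'(r)=p$ gives
\begin{equation}\label{w}
w=-p\,\dot r,\qquad w'=\dot p-u''\dot r .
\end{equation}
So for $a\in\cA_-$ we have $w\in C^1[0,R]$ and $w(R)=-u'(R)\dot R(a)$. Moreover
$w'(R)\ne0$ if $w(R)=0$, since $(\dot r,\dot p)$ is a nontrivial solution of a linear
system with continuous coefficients.

\begin{lemma}\label{l:osc}
If $a\in\cA_-$, then $w$ has at most one zero in $[0,R]$. If $a\in\cA_0$, there are
points $r_1<R$ arbitrarily close to $R$ with $w(r_1)<0$ and $w'(r_1)<0$.
\end{lemma}

\begin{proof}
If $w>0$ on $[0,R)$, then
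\begin{equation}\label{jacobi}
Q_u(\psi)=\int_{B_R}w^2|\nabla(\psi/w)|^2dx\qquad\text{for }\psi\in C_c^\infty(B_R),
\end{equation}
and $\mu_1(u)\ge0$ in $B_R$ by Lemma~\ref{l:dens}. For $a\in\cA_0$ this contradicts
Theorem~\ref{T1}. So in both cases we may assume that $w$ has a first zero $\tau<R$.

We have $\cL u=(1-\alpha)u^\alpha-(1-\beta)u^\beta$ and
$\int_0^\tau r^{N-1}w\,\cL u\,dr=-\tau^{N-1}u(\tau)w'(\tau)>0$. Since $u$ decreases, the
number $m:=u(\tau)^{\beta-\alpha}$ satisfies
\begin{equation}\label{m}
(1-\beta)m<1-\alpha .
\end{equation}

We claim that $\theta:=-ru'/u$ increases on $[\tau,R)$. The function
$P:=r^Nu'^2+(N-2)r^{N-1}uu'+2r^NF(u)$ satisfies
\[
P'=r^{N-1}\big(c_\beta u^{1+\beta}-c_\alpha u^{1+\alpha}\big),\qquad
c_\gamma:=\frac{2N}{1+\gamma}-(N-2)>0 .
\]
So $P'$ can only change sign from positive to negative. As $P(0)=0\le P(R)$, we get
$P\ge0$. By \eqref{m},
\[
r^{N-1}u^2\theta'=P+r^Nu^{1+\alpha}
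\Big(\frac{1-\alpha}{1+\alpha}-\frac{1-\beta}{1+\beta}u^{\beta-\alpha}\Big)>0
\qquad\text{on }[\tau,R),
\]
which proves the claim.

Now put $g:=ru'+cu=(c-\theta)u$, where $c:=2(m-1)/(1-\alpha-(1-\beta)m)$. Since
$\cL(ru')=-2f(u)$,
\[
\cL g=-\frac{2(\beta-\alpha)}{1-\alpha-(1-\beta)m}\,u^\alpha\,(u^{\beta-\alpha}-m).
\]
This is negative before $\tau$ and positive after it. The Wronskian
$W:=r^{N-1}(g'w-gw')$ satisfies $W(0)=0$ and $W'=r^{N-1}w\,\cL g$. So it decreases
strictly up to the second zero of $w$, or up to $R$ if there is none. From $W(\tau)<0$
and $w'(\tau)<0$ we get $g(\tau)<0$, and by the claim $g<0$ on $[\tau,R)$. At a second
zero $\tau_2$ of $w$, where $\tau_2=R$ is allowed if $a\in\cA_-$, we would have
$w'\ge0\ge g$, hence $W\ge0$. So there is no second zero.

Finally let $a\in\cA_0$. Then $w<0$ on $(\tau,R)$ and $g'(R)=0$. If $w'\ge0$ on some
interval $(r_1,R)$, then $w$ is bounded there and $\liminf_{r\to R}W\ge0$. This
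contradicts $W\le W(\tau)<0$.
\end{proof}

\begin{lemma}\label{l:shoot}
There is $a_*>1$ such that $\cA_0=\{a_*\}$ and $\cA_-=(a_*,\infty)$. As
$a\downarrow a_*$, $R(a)$ tends to $R_*:=R(a_*)$ through values smaller than $R_*$. If
$\beta<1$, then $R(a)\to\infty$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Let $b\in\cA_0$, and fix $s_1>0$ such that $f$ decreases on $[0,s_1]$. Take $r_1$ as in
Lemma~\ref{l:osc} with $u_b(r_1)<s_1$. For $a\ne b$ close to $b$ we have $R(a)>r_1$ and
$u_a(r_1)<s_1$, and both $z:=u_a-u_b$ and $z'$ have the sign of $b-a$ at $r_1$. Let
$r_2:=\min(R(a),R(b))$. On $[r_1,r_2]$ the function
$(r^{N-1}z')'=r^{N-1}(f(u_b)-f(u_a))$ has the sign of $z$. So $z$ and $z'$ keep their
strict sign on this closed interval. If $r_2=R(b)$, then $z(r_2)\ge0\ge z'(r_2)$, which
is impossible. Therefore $r_1<R(a)<R(b)$. If $a>b$, then $z'(r_2)<0$ gives $a\in\cA_-$.
If $a<b$, then $z(r_2)>0$ gives $a\in\cA_+$. Since $r_1$ can be arbitrarily close to
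$R(b)$, we also have $R(a)\to R(b)$ as $a\to b$.

Next, $a^{-1}u_a(a^{(1-\beta)/2}r)$ solves the radial equation with nonlinearity
$s^\beta-a^{\alpha-\beta}s^\alpha$ and initial value $1$. The solution of the limit
equation, with nonlinearity $s^\beta\ge s$, has a first zero $\rho_0$ by Sturm's theorem,
and its slope there is negative. By continuous dependence, using \eqref{hodo} near that
zero, all large $a$ lie in $\cA_-$ and $R(a)\sim\rho_0a^{(1-\beta)/2}$.

A finite endpoint of a component of $\cA_-$ lies in $\cA_0$. By the first paragraph,
each point of $\cA_0$ is the left endpoint of a component and is not a right endpoint.
The lemma follows.
\end{proof}

Together with Lemma~\ref{l:sym} of the Appendix, this gives the following. Here
$U_\lambda$ is $u_{a_*}$, extended by zero and rescaled.

\begin{coro}\label{c:class}
A nonzero nonnegative solution in a ball of radius $\rho$ is either a sum \eqref{sum},
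or the rescaling of some $u_a$ with $a>a_*$ and $R(a)=\lambda^\kappa\rho$. In both cases
its maximum is at least $U_\lambda(0)$. In any $\Omega$, the nonnegative flat solutions
are the sums \eqref{sum}.
\end{coro}

\begin{proof}
By Lemmas~\ref{l:dens} and \ref{l:sym}, each component $\omega$ of $\{u>0\}$ is a ball
on which $u$ is radially nonincreasing. So $u_\omega$ is a rescaled $u_a$ with
$a\in\cA_0\cup\cA_-$. If $\omega$ is not the whole ball, then $\partial\omega$ contains
an interior zero of $u$. There $\nabla u=0$, so $a=a_*$. For the last assertion, extend
$u$ by zero to a large ball.
\end{proof}

\begin{lemma}\label{l:turn}
Let $\beta<1$, $a\in\cA_-$ and $\dot R(a)=0$. Then $\ddot R(a)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:osc}, $w>0$ on $[0,R)$ and $w(R)=0>w'(R)$. Near $R$ both $u$ and $w$ are
comparable to $R-r$. So $f'(u)w\to0$ as $r\to R$, and $f''(u)w$ is integrable. We have
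\[
\cL u'=\frac{N-1}{r^2}u',\qquad\cL w'=\frac{N-1}{r^2}w'-f''(u)u'w .
\]
Hence the function $r^{N-1}(w''u'-w'u'')=r^{N-1}(f(u)w'-f'(u)wu')$, which vanishes at $0$
and at $R$, has derivative $-r^{N-1}f''(u)u'^2w$. Thus
\begin{equation}\label{zero}
\int_0^Rr^{N-1}f''(u)\,u'^2w\,dr=0 .
\end{equation}
Since $f''(s)=s^{\alpha-2}(\alpha(1-\alpha)-\beta(1-\beta)s^{\beta-\alpha})$, there is
therefore $r_0\in(0,R)$ such that $f''(u)<0$ on $(0,r_0)$ and $f''(u)>0$ on $(r_0,R)$.

Let $\xi:=-u'>0$. The function $r^{N-1}(w'\xi-w\xi')$ has derivative $-(N-1)r^{N-3}w\xi$.
Its value at $0$ is $0$ if $N\ge2$, and $-f(a)<0$ if $N=1$. So $w/\xi$ is strictly
decreasing. With $k:=(w/\xi)(r_0)$, \eqref{zero} yields
\[
\int_0^Rr^{N-1}f''(u)w^3dr=\int_0^Rr^{N-1}f''(u)\,w\,(w^2-k^2\xi^2)\,dr<0 .
\]

The function $y:=\partial^2u_a/\partial a^2$ solves $\cL y=-f''(u)w^2$. Differentiate
\eqref{w} in $a$ at fixed $s$, noting that $u''=-(N-1)p/r-f(s)$ and that $w''$ is
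bounded. This shows that $y'$ is bounded near $R$ and that $y(R)=-u'(R)\ddot R(a)$.
Green's formula for $y$ and $w$ now gives
\[
R^{N-1}u'(R)w'(R)\,\ddot R(a)=-\int_0^Rr^{N-1}f''(u)w^3dr>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma~\ref{l:shoot}, $R$ attains its minimum over $(a_*,\infty)$ at some $a_0$, and
$R(a_0)<R_*$. By Lemma~\ref{l:turn} it has no other critical point. So $\dot R<0$ on
$(a_*,a_0)$ and $\dot R>0$ on $(a_0,\infty)$. Let $\rho$ be the radius of $\Omega$. By
Corollary~\ref{c:class}, the positive solutions correspond to the roots $a\ge a_*$ of
$R(a)=\lambda^\kappa\rho$. Let $\overline u_\lambda$ correspond to the root $a\ge a_0$,
and $\underline u_\lambda$ to the root $a\in[a_*,a_0)$. In view of Lemma~\ref{l:gs},
\[
\Lambda=(R(a_0)/\rho)^{1/\kappa}<(R_*/\rho)^{1/\kappa}=\lambda_f .
\]
This proves (1) and the assertions on normal derivatives.

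It remains to find the sign of $\mu_1$. If $a>a_0$, then $w(R)>0$, so $w>0$ on $[0,R]$
by Lemma~\ref{l:osc}. Then \eqref{jacobi}, Poincar\'e's inequality and
Lemma~\ref{l:dens} give $\mu_1>0$. If $a=a_0$, then \eqref{jacobi} and $Q_u(w)=0$ give
$\mu_1=0$. If $a_*<a<a_0$, then $w$ has a zero $\tau<R$. The first Dirichlet eigenvalue
of $-\Delta-f'(u)$ is then zero in $B_\tau$ and negative in slightly larger balls, so
$\mu_1<0$. Flat solutions have $\mu_1<0$ by Theorem~\ref{T1}. Now (2) and (3) follow
from Proposition~\ref{p:lin} and Lemma~\ref{l:gs}(3).
\end{proof}

\section{Flat solutions as thresholds}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem~\ref{T1} and Lemma~\ref{l:dens}, there is $\rho<R_\lambda$ such that the
first Dirichlet eigenvalue $\mu$ of $-\Delta-f'(U_\lambda)$ in $B_\rho$ is negative. Let
$\phi_j\ge0$ be its eigenfunction, centred at $x_j$ and extended by zero. Then
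$-\Delta\phi_j\le(f'(u)+\mu)\phi_j$, and $u$ is bounded away from zero on
$B_\rho(x_j)$. Hence, for small $\eta>0$, the function $u+\eta\phi_j$ is a subsolution
and $u-\eta\sum_j\phi_j$ is a nonnegative supersolution.

(1) Since $|S(t)v_0|\le S(t)|v_0|$, we may assume $v_0\ge0$. Let $z:=u-S(t)v_0\ge0$.
Choose $\rho'\in(\rho,R_\lambda)$ such that $z(0)\not\equiv0$ on each $B_{\rho'}(x_j)$.
By \eqref{q}, $z_t-\Delta z\ge-Mz$ in these balls for some $M$. Comparison with the heat
equation shows that $z(1)$ is bounded away from zero on each $B_\rho(x_j)$. So
$S(1)v_0\le u-\eta\sum_j\phi_j$ for small $\eta$.

The trajectory of this supersolution decreases to a solution $w$ with $0\le w\le u$ and
$\max w<U_\lambda(0)$. Corollary~\ref{c:class}, applied in each $B^j$, gives $w=0$. Thus
$S(t)v_0\to0$ in $L^2$, and hence in $L^\infty$. Once $S(t)v_0\le\eta_0$, it is bounded
above by a solution of $y'=-\frac12y^\alpha$, which vanishes in finite time.

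(2) In the same way $S(1)v_0\ge u+\eta\phi_j$ for some $j$ and some small $\eta$. Hence
\[
S(t+1)v_0\ge S(t)(u+\eta\phi_j)\ge u+\eta\phi_j .
\]
If $\beta<1$, Proposition~\ref{p:par}(1) applies. Every limit point has maximum larger
than $U_\lambda(0)$, so it is not of the form \eqref{sum}.

If $\beta=1$, it suffices by Proposition~\ref{p:par}(2) to exclude a solution
$w\ge u+\eta\phi_j$. Let $U=U_\lambda(\cdot-x_j)$. Testing the equation of $w$ with $U$
and that of $U$ with $w$ gives $\int_{B^j}Uw\,(U^{\alpha-1}-w^{\alpha-1})\,dx=0$. This
is impossible, since $w\ge U$ and $w\not\equiv U$ on $B^j$.
\end{proof}

\section{Lyapunov stability of ground states}

In this section $\beta<1$, and we prove Theorems~\ref{T3} and \ref{T5}. Let
$\cZ\subset\R\times L^2(\Omega)$ be the set of pairs $(\lambda,u)$ such that $u\ge0$
solves \eqref{SP}, $\{u>0\}$ is connected, and $\mu_1(u)=0$. By Lemma~\ref{l:dens},
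$\Sigma$ is the projection of $\cZ$ on the $\lambda$-axis.

For $(\lambda,u)\in\cZ$, the zeros of the nonnegative form $Q_u$ make up a line
$\R\phi$, with $\phi\ge0$ and $\|\phi\|=1$. Indeed, they form a linear space, and if
$\zeta\ne0$ belongs to it then $|\zeta|$ solves $-\Delta|\zeta|=f'(u)|\zeta|$ in the
connected set $\{u>0\}$. By the strong maximum principle $\zeta$ has a strict sign
there, so no two such functions are orthogonal. The next lemma takes the place of the
implicit function theorem.

\begin{lemma}\label{l:sard}
Let $(\lambda_n,u_n)\ne(\lambda_n',u_n')$ be two sequences in $\cZ$ which converge to
$(\lambda,u)\in\cZ$, and let $d_n:=|\lambda_n'-\lambda_n|+\|u_n'-u_n\|$. Then
\[
\frac{\lambda_n'-\lambda_n}{d_n}\to0,\qquad
\frac1{d_n}\Big|\int_\Omega(u_n'-u_n)\phi\,dx\Big|\to1 .
\]
\end{lemma}

\begin{proof}
Put $\zeta_n=(u_n'-u_n)/d_n$ and $h_n=(\lambda_n'-\lambda_n)/d_n$. Then
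\[
-\Delta\zeta_n-q_n\zeta_n=h_n(u_n')^\beta ,
\]
where $q_n=q(u_n,u_n'-u_n)$ is computed with $f_{\lambda_n}$. By Lemma~\ref{l:gs}(1),
$q_n\to f_\lambda'(u)$ pointwise in $\Omega$ and locally uniformly in $\{u>0\}$. By
Lemma~\ref{l:fatou}, every subsequence has a further subsequence along which $h_n\to h$
and $\zeta_n\to\zeta$, with
\[
|h|+\|\zeta\|=1,\qquad Q_u(\zeta)\le h\int_\Omega u^\beta\zeta\,dx .
\]
In particular $\zeta\in\cD_u$. Passing to the limit in the equation, we find that the
bilinear form of $Q_u$ satisfies $Q_u(\zeta,\psi)=h\int u^\beta\psi$ for
$\psi\in C_c^\infty(\{u>0\})$. By Lemma~\ref{l:dens} this holds for $\psi=\phi$. Since
$Q_u(\zeta,\phi)=0$ and $\int u^\beta\phi>0$, we get $h=0$. Then $Q_u(\zeta)=0$ and
$\zeta=\pm\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) By Lemma~\ref{l:gs}, only $\Lambda<\lambda_f$ remains to be shown. By
Theorem~\ref{T4}, a largest ball contained in $\Omega$ carries a positive solution for
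some $\lambda<\lambda_f$. Its zero extension is a subsolution in $\Omega$, and
\eqref{above} applies.

(2) Let $(\lambda_n,u_n)\in\cZ$ and $\lambda_n\to\lambda$. By Lemma~\ref{l:gs}(1) we may
assume that $u_n$ converges locally uniformly to a nonzero solution $u\ge0$. For
$\psi\in C_c^\infty(\{u>0\})$ we have $Q_u(\psi)=\lim Q_{u_n}(\psi)\ge0$, so
$\mu_1(u)\ge0$. Lemma~\ref{l:fatou}, applied to the normalized zeros of $Q_{u_n}$, gives
$\mu_1(u)\le0$. Thus $\Sigma$ is closed.

By Lemma~\ref{l:sard}, each point of $\cZ$, with its function $\phi$, has a bounded
neighbourhood $V$ in $\cZ$ such that
\[
|\lambda'-\lambda''|+\|u'-u''\|\le2\Big|\int_\Omega(u'-u'')\phi\,dx\Big|
\qquad\text{for }(\lambda',u'),(\lambda'',u'')\in V .
\]
So $V$ has a Lipschitz parametrization $s\mapsto(\lambda(s),u(s))$ by
$s=\int u\phi$, which ranges over a bounded set $A\subset\R$. Apply Lemma~\ref{l:sard}
again at an arbitrary point of $V$, with one of the two sequences constant. It gives
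\[
\lambda(s')-\lambda(s)=o(|s'-s|)\qquad\text{as }s'\to s\text{ in }A,
\quad\text{for every }s\in A .
\]
Given $\eta>0$, let $A_k$ be the set of $s\in A$ such that
$|\lambda(s')-\lambda(s)|\le\eta|s'-s|$ whenever $s'\in A$ and $|s'-s|\le1/k$. These sets
increase to $A$, and $\lambda(A_k)$ has outer measure at most
$\eta(\operatorname{diam}A+1)$. Hence $\lambda(A)$ is a null set. Countably many sets
$V$ cover the separable metric space $\cZ$, so $\Sigma$ is null.

(3) If $\lambda\notin\Sigma$, Lemma~\ref{l:gs}(3) shows that every ground state has
$\mu_1>0$. By Proposition~\ref{p:lin}(1) it is exponentially stable and isolated. The
set of ground states is compact, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $B'_\rho$ denote balls in $\R^{N-1}$. By scaling, there is $\lambda_0\in(0,\infty)$
such that the $(N-1)$-dimensional energy is nonnegative on $H_0^1(B'_\rho)$ if and only
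if $\lambda\le\lambda_0\rho^{-1/\kappa}$. Fix $\rho=(1-\varepsilon^2/4)^{1/2}$ and a
nondegenerate compact interval $I\subset(\lambda_0,\lambda_0\rho^{-1/\kappa})$. All
constants below are independent of $\ell$ and of $\lambda\in I$.

Take $\varphi\in C_c^\infty(B'_1)$ with negative energy for all $\lambda\in I$, and
multiply it by a cut-off in $x_N$ equal to $1$ on a long interval. This shows that
$\min E_\lambda<0$ on $H_0^1(\Omega_\ell)$ for large $\ell$. So ground states exist and
minimize $E_\lambda$. Let $u$ be one of them, extended by zero, and put
\[
Y(t):=\int_{\{x_N>t\}}\big(|\nabla u|^2+|u|^{1+\alpha}\big)dx .
\]
The equation, H\"older's inequality and Poincar\'e's inequality on the cross-sections
give $Y(-\ell)=\lambda\int|u|^{1+\beta}\le C\ell^{(1-\beta)/2}Y(-\ell)^{(1+\beta)/2}$.
Thus $Y\le C\ell$.

Let $t\ge\varepsilon\ell/2$. The cross-sections beyond $t$ lie in $B'_\rho$, and
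$\max I<\lambda_0\rho^{-1/\kappa}$. So the energy of $u$ in $\{x_N>t\}$ is at least
$cY(t)$, with $c>0$. Compare $u$ with $\chi(x_N)u$, where $\chi$ equals $1$ up to $t$,
equals $0$ beyond $t+1$, and is affine in between. Minimality and Poincar\'e's
inequality give
\[
cY(t)\le C\big(Y(t)-Y(t+1)\big).
\]
Hence $Y$ decays geometrically, and $Y(3\varepsilon\ell/4)\to0$ as $\ell\to\infty$. By
\eqref{loc}, $|u|\le\eta_0$ for $x_N\ge3\varepsilon\ell/4+1$ if $\ell$ is large. By
\eqref{dead}, $u=0$ for $x_N\ge\varepsilon\ell$. The same holds for
$x_N\le-\varepsilon\ell$. It remains to choose $\lambda\in I$ outside the null set
$\Sigma$ of $\Omega_\ell$ and to apply Theorem~\ref{T3}.
\end{proof}

\section*{Appendix. Radial symmetry}

The following lemma is of the type proved in \cite{KKL,CEF,SZ}. We include a proof by
moving planes, in the form given to the method in \cite{BN}.

\begin{lemma}\label{l:sym}
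Let $\Omega$ be a ball and let $u\ge0$ be a nonzero solution of \eqref{SP} such that
$\omega=\{u>0\}$ is connected. Then the zero extension of $u$ is radially symmetric and
nonincreasing about some point.
\end{lemma}

\begin{proof}
Let $\Omega$ be centred at $0$. Fix a unit vector $e$. For $t\ge0$ let
$H_t=\{x\cdot e>t\}$, and let $u^t$ and $\omega^t$ be the reflections of $u$ and $\omega$
in $\partial H_t$. Both $u$ and $u^t$ solve the equation in $\Omega\cap H_t$, and
$z_t:=(u-u^t)^+\mathbf 1_{H_t}\in H_0^1(\Omega\cap H_t)$. Let $f$ be decreasing on
$[0,s_1]$, with $s_1>0$. Testing with $z_t$ gives
\[
\|z_t\|_1^2\le L\int_{A_t}z_t^2\,dx,\qquad A_t:=H_t\cap\{u\ge s_1,\ u>u^t\}.
\]
By \eqref{small}, $z_t=0$ whenever $|A_t|<\delta_0$. Let $t_0=t_0(e)\ge0$ be the least
number such that $z_t=0$ for all $t\ge t_0$. Then $u$ is nonincreasing in the direction
$e$ on $H_{t_0}$.

Suppose $t_0>0$. If $u<u^{t_0}$ throughout $\omega\cap H_{t_0}$, then $|A_t|\to0$ as
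$t\to t_0$, against the minimality of $t_0$. So $u=u^{t_0}$ at some point of
$\omega\cap H_{t_0}$, and near it by the strong maximum principle. Solutions are analytic
where they are positive. Hence $u=u^{t_0}$ on a component $G$ of
$\omega\cap\omega^{t_0}$. By continuity $G$ is relatively closed both in $\omega$ and in
$\omega^{t_0}$. Thus $G=\omega=\omega^{t_0}$ and $u\equiv u^{t_0}$. If instead
$t_0(e)=t_0(-e)=0$, then $u\equiv u^0$.

So $u$ has a hyperplane of symmetry orthogonal to each direction, and is nonincreasing
away from it. All these hyperplanes contain the barycentre of $u$, and the lemma follows.
\end{proof}

\end{document}
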